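# Positivity of Koornwinder moments of arbitrary shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rains conjectured that the Koornwinder moments, which are determinants of Askey–Wilson moments, have numerators with nonnegative coefficients in the parameters $\xi,\alpha,\beta,\gamma,\delta,q$ of the exclusion process. We prove this for every partition at $q=0$ and at $q=1$. For every real $q\ge0$ and every partition, we prove nonnegativity of the coefficients in the remaining variables whenever one boundary rate vanishes. The proof lifts the determinants to positive semidefinite elements of Hecke algebras.

## 1. Introduction

Let $D,E,\langle W|,|V\rangle$ satisfy $\langle W|V\rangle=1$ and
$$DE-qED=D+E,\qquad \langle W|(\alpha E-\gamma D)=\langle W|,\qquad(\beta D-\delta E)|V\rangle=|V\rangle .$$
The partition functions $Z_n=\langle W|(\xi D+E)^n|V\rangle$ of the open asymmetric exclusion process are the moments of monic, rescaled Askey–Wilson polynomials $P_k$ [USW, CW2]. Write $x^n=\sum_kZ_{n,k}P_k(x)$. For partitions $\lambda,\mu$ with $m$ parts, zeros allowed, put
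$$M_{\lambda,\mu}=\det\big(Z_{\lambda_i+m-i,\;\mu_j+m-j}\big)_{i,j=1}^m,\qquad M_\lambda=M_{\lambda,\emptyset}.$$
The *Koornwinder moment* $M_\lambda$ is the average of the Schur polynomial $s_\lambda$ against the rescaled Koornwinder density at $t=q$ [CW2]. By [CKKLLS], its minimal numerator is
$$N_\lambda=M_\lambda\prod_{(i,j)\in\lambda}\big(\alpha\beta-\gamma\delta q^{2m-2+j-i}\big).$$

**Conjecture** (Rains [CW2, Conjecture 4.4]). $N_\lambda\in\mathbb Z_{\ge0}[\xi,\alpha,\beta,\gamma,\delta,q]$.

### Previous results

Explicit formulas for Askey–Wilson moments, such as those of Kim and Stanton [KS], alternate in sign, so positivity is a separate problem. The Kim–Stanton conjecture on symmetric Askey–Wilson moments was recently proved by Cho [C]. Rains' conjecture is known in the following cases:

- one row, by Corteel and Williams [CW1] and Corteel, Mandelshtam and Williams [CMW];
- one column, by Cho, Kim and Kim [CKK];
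- all shapes at $(\xi,q)=(1,0)$ and $(\xi,q)=(1,1)$, by Cho et al. [CKKLLS].

General shapes were open even for $\gamma=\delta=0$. In that case D. Kim conjectured positivity of all the minors $M_{\lambda,\mu}$ [K, Conjecture 2.12]. He proved it for certain $2\times2$ minors and under further specializations of the parameters.

### New results

**Theorem 1.** Fix a real number $q\ge0$, and set any one of $\alpha,\beta,\gamma,\delta$ equal to zero. For every $\lambda$, the polynomial $N_\lambda$ has nonnegative coefficients in $\xi$ and the other three rates.

**Theorem 2.** At $q=0$ and at $q=1$, we have $N_\lambda\in\mathbb Z_{\ge0}[\xi,\alpha,\beta,\gamma,\delta]$ for every $\lambda$. At $q=1$ the same holds for $(\alpha\beta-\gamma\delta)^{|\lambda|-|\mu|}M_{\lambda,\mu}$ for all $\mu\subseteq\lambda$.

Throughout, put
$$A=1/\alpha,\qquad B=1/\beta,\qquad C=\gamma/\alpha,\qquad\omega_k=\prod_{l=0}^{k-1}(\xi+Cq^l).$$

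**Theorem 3.** Fix a real $q\ge0$ and let $\delta=0$. Every minor of $(\omega_kZ_{n,k})_{n,k\ge0}$ has nonnegative coefficients in $\xi,A,B,C$. In particular, when $\gamma=\delta=0$, so does every $M_{\lambda,\mu}$.

The last assertion is Kim's conjecture for each real $q\ge 0$. There is also a consequence with no vanishing rate.

**Corollary 4.** Fix $q,\beta,\delta>0$. Then $\omega_0\cdots\omega_{m-1}M_\lambda$ is a power series in $\xi,A,C$ with nonnegative coefficients.

These results fall short of the full conjecture in two ways. The coefficients in Theorems 1 and 3 are polynomials in $q$, and we prove that they are nonnegative on $[0,\infty)$, not that their own coefficients are nonnegative. When $\alpha\beta\gamma\delta\ne0$ and $q\ne0,1$, we obtain only Corollary 4.

### Method

Each determinant is built by repeating two operations on functions of partitions. We regard such a function as a sequence of central elements of Hecke algebras and define its matrix-valued derivatives. Both operations preserve positive semidefiniteness of all these derivatives.

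The passage to central elements follows Okounkov and Olshanski [OO]. Alexandersson and Féray [AF] used projections in the symmetric group algebra to prove a different coefficientwise positivity result.

## 2. Two operations

Until the end of Section 7, let $\delta=0$ and fix $q>0$ with $q\ne1$. The cases $q=0,1$ of Theorems 1 and 3 follow by continuity. Write $[k]=(1-q^k)/(1-q)$.

On polynomials in $y$, define
$$Tf(y)=f(1+qy),\qquad \partial f=\frac{Tf-f}{1-(1-q)y}.$$
Then $\partial T=qT\partial$. Induction on the degree gives $f(D)E=E\,(Tf)(D)+(y\partial f)(D)$. Therefore $\langle W|f(D)(\xi D+E)=\langle W|(Xf)(D)$, where
$$X=y(\xi+\partial+CT)+AT.$$
In particular $Z_n=(X^n1)(B)$. Put
$$z=1-(1-q)B,\qquad b_j=\frac{1-zq^j}{1-q}=[j]+q^jB,\qquad\phi_k=\prod_{j=0}^{k-1}(y-b_j).$$
We have $\partial\phi_k=[k]\phi_{k-1}$ and $T\phi_k=q^k(y-b_{-1})\phi_{k-1}$. So $X$ is tridiagonal in the basis $\phi_k$, with raising coefficient $\xi+Cq^k$. Since $\phi_k(B)=0$ for $k>0$, Favard's theorem gives $P_k(X)1=\omega_k\phi_k$. Hence
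$$X^n1=\sum_k\omega_kZ_{n,k}\,\phi_k.\tag{1}$$
The three-term recurrence also shows that $Z_{n,k}\in\mathbb Z[q,\xi,A,B,C]$.

For a partition $\nu$ with $m$ parts, let $x_r=zq^{\nu_r+m-r}$ and $y_r=(1-x_r)/(1-q)$. Define
$$[f_1,\dots,f_m](\nu)=\frac{\det(f_i(y_r))}{\prod_{r<s}(y_r-y_s)},\qquad \zeta(K,R)=\prod_{r\in K,\,s\in R}\frac{qx_r-x_s}{x_r-x_s}.$$
For $S\subseteq\{1,\dots,m\}$, let $\nu+S$ be $\nu$ with one box added in each row of $S$. For an operator $O=f(y)+h(y)T$ and a function $F$ of partitions, set
$$\Lambda(O)F(\nu)=\sum_Sq^{\binom{|S|}2}\zeta(S,S^c)\prod_{r\in S}h(y_r)\prod_{r\notin S}f(y_r)\;F(\nu+S).\tag{2}$$
The coefficient vanishes when $\nu+S$ is not a partition. Multilinearity gives $\Lambda(O)[f_1,\dots,f_m]=[Of_1,\dots,Of_m]$.

For $n_1>\dots>n_m\ge0$, the function $[X^{n_1}1,\dots,X^{n_m}1]$ is obtained from $[1]$ by the two operations
$$F\mapsto\Lambda(X)F,\qquad[f_1,\dots,f_m]\mapsto[f_1,\dots,f_m,1].$$

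## 3. A calculus in Hecke algebras

### Standard facts

Let $t=\sqrt q$, and let $\mathbb V=\mathbb R^m$ have orthonormal basis $v_1,\dots,v_m$. Define a symmetric operator $g$ on $\mathbb V\otimes\mathbb V$ by
$$g(v_a\otimes v_b)=\begin{cases}v_b\otimes v_a&a<b,\\ t\,v_a\otimes v_a&a=b,\\ v_b\otimes v_a+(t-t^{-1})v_a\otimes v_b&a>b.\end{cases}$$
Its copies $g_1,\dots,g_{n-1}$ on $\mathbb V^{\otimes n}$ satisfy the braid relations and $(g_i-t)(g_i+t^{-1})=0$. Let $H_n$ be the algebra they generate. A star denotes transpose, and $\mathrm{ct}(i,j)=j-i$ is the content of a box. We use the following facts [J, W].

1. We have $\mathbb V^{\otimes n}=\bigoplus_\nu\mathbb V_\nu\otimes S^\nu$, summed over $\nu\vdash n$ with at most $m$ rows. Here $S^\nu$ is irreducible for $H_n$, and $\mathbb V_\nu$ is the irreducible quantum $\mathfrak{gl}_m$-module with character $s_\nu$. The classical branching and Littlewood–Richardson rules hold. Let $e_\nu\in H_n$ be the orthogonal projection onto the summand $\nu$.

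2. The elements $J_1=1$, $J_{i+1}=g_iJ_ig_i$ are diagonal in an orthonormal basis of $S^\nu$ indexed by standard tableaux. The eigenvalue of $J_i$ is $q^{\mathrm{ct}}$ of the box containing $i$. The operator $g_i$ has diagonal entry $(t-t^{-1})/(1-J_i/J_{i+1})$, and its only off-diagonal entries exchange $i$ and $i+1$. Symmetric functions of $J_i,J_{i+1}$ commute with $g_i$.

3. Let $\pi_k\in H_k$ be the orthogonal projection onto the subspace where every $g_i=-t^{-1}$. Then $\pi_k=0$ for $k>m$. The image of $\pi_m$ is spanned by a unit vector $\epsilon$, and $g_m\cdots g_1(v\otimes\epsilon)=t\,\epsilon\otimes v$ for $v\in\mathbb V$.

Extend scalars to $\mathbb R(\xi,A,B,C)$. Call an operator **positive** if it is a polynomial in $\xi^{\pm1},A,B,C$ whose coefficients are real positive semidefinite matrices.

### Towers

A **tower of rank $k$** is a sequence $\Phi=(\Phi_j)_{j\ge0}$ such that $\Phi_j\in H_{j+k}$ commutes with $H_j$. The last $k$ tensor factors are called *external*. A function $F$ of partitions is identified with the rank-zero tower $F_j=\sum_{\nu\vdash j}F(\nu)e_\nu$.

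In identities between towers, indices at level $j$ are counted from the first external factor. Thus $g_i$ means $g_{j+i}$, and $\pi_k$ acts on the first $k$ external factors. Put
$$Y_i=zq^{m-1}J_{j+i},\qquad\sigma_k=g_k\cdots g_1,\qquad L_k=\sigma_k^*\sigma_k.$$
Then $\sigma_kg_{i+1}=g_i\sigma_k$ for $1\le i<k$, and $Y_{k+1}=\sigma_kY_1\sigma_k^*$. By Fact 2 with the order of factors reversed, $L_k$ acts by $q^{\mathrm{ct}}$ of the box by which the shape of external factors $1,\dots,k+1$ exceeds that of factors $2,\dots,k+1$.

For $\Phi$ of rank $k$, define the following towers of rank $k+1$:
$$\mathbf I\Phi=\Phi\otimes1,\qquad(\mathbf T\Phi)_j=\Phi_{j+1},\qquad\mathbf S\Phi=\sigma_k(\mathbf T\Phi)\sigma_k^*,\qquad\mathbf U_c\Phi=\xi\mathbf I\Phi+c\,\mathbf S\Phi,$$
$$\iota\Phi=\sigma_k^{-1}(\mathbf I\Phi)\sigma_k,\qquad\nabla\Phi=Y_1^{-1}(\mathbf T\Phi-\iota\Phi).$$
The new external factor is the first one for $\mathbf T,\iota,\nabla$ and the last one for $\mathbf I,\mathbf S,\mathbf U_c$. Each operation commutes with left and right multiplication by fixed elements of the Hecke algebra of the old external factors.

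For $\Psi$ of rank $l$, put $(\Phi\circ\Psi)_j=\Phi_{j+l}\Psi_j$. These two factors commute.

Let $G(\nu)=y_1\cdots y_m$, and define towers $G_k$ of rank $k$ by
$$(G_k)_j=\sum_{\nu\vdash j}\ \sum_{|S|=k}\Big(\prod_{r\notin S}y_r\Big)e_\nu e_{\nu+S}\,\pi_k .$$
This is a combination of orthogonal projections with coefficients in $\mathbb R_{\ge0}[B]$. Hence $\Phi\circ G_k$ is positive at every level if $\Phi$ is.

**Lemma 5.**

(a) $\nabla\mathbf T\Phi=g_1(\mathbf T\nabla\Phi)g_1$, and $\nabla$ commutes with $\mathbf I$, $\mathbf S$ and $\mathbf U_c$.

(b) If $\Psi$ has rank $l$, then $\nabla(\Phi\circ\Psi)=\sigma_l^*(\nabla\Phi\circ\Psi)\sigma_l+\Phi\circ\nabla\Psi$.

(c) $\nabla G_k=q^{-k}[k+1]G_{k+1}$.

(d) If $\Phi$ has rank $l$ and $\tau=g_{k+l}\cdots g_{k+1}$, then
$$\mathbf U_{c/q}(\Phi\circ G_k)=(\mathbf U_c\Phi)\circ G_k+cq^{-k-1}[k+1]\,\tau(\Phi\circ G_{k+1})\tau^*.$$

(e) Let $F$ have rank zero, and let $u$ insert $\epsilon$ before the last $i$ factors. Then
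$$\nabla^h\mathbf U_{c/q}^i(F\otimes\pi_m)=u\,(\nabla^h\mathbf U_c^iF)\,u^*.$$

(f) If $F$ has rank zero, $\mathbf U_c^iF$ commutes with the Hecke algebra of its external factors.

*Proof.* (a) The first identity follows from $g_1Y_2^{-1}=Y_1^{-1}g_1^{-1}$ and the fact that $\mathbf T^2\Phi$ commutes with $g_1$. It implies $\nabla\mathbf S=\mathbf S\nabla$. The identity $\nabla\mathbf I=\mathbf I\nabla$ is immediate.

(b) For towers of equal rank, $\nabla(\Phi'\Psi')=\nabla\Phi'\cdot\iota\Psi'+\mathbf T\Phi'\cdot\nabla\Psi'$, because $\mathbf T\Phi'$ commutes with $Y_1$. Apply this to $\Phi'=\mathbf T^l\Phi$ and to $\Psi$ padded with identities. By (a), $\nabla\mathbf T^l\Phi=\sigma_l^*(\mathbf T^l\nabla\Phi)\sigma_l$, which gives the formula.

(c) Let $\eta_i=(1-Y_i)/(1-q)$. Then $G_k=G\pi_k/(\eta_1\cdots\eta_k)$ and $\mathbf TG=G(1+q\eta_1)/\eta_1$. Let $\pi'$ be $\pi_k$ acting on factors $2,\dots,k+1$, and put $Q=G\pi'/((1-q)\eta_1\cdots\eta_{k+1})$. Then
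$$\mathbf TG_k=Q(1-qY_1),\qquad\iota G_k=Q(1-Y_1L_k),\qquad\sigma_k^{-1}(\mathbf IG_k)(\sigma_k^*)^{-1}=Q(L_k^{-1}-Y_1).$$
Within the image of $\pi'$, the operator $L_k$ equals $q^{-k}$ on the image of $\pi_{k+1}$ and $q$ on its orthogonal complement. Thus $\nabla G_k=Q(L_k-q)=q^{-k}[k+1]G_{k+1}$.

(d) The same three formulas give $\mathbf TG_k-q\sigma_k^{-1}(\mathbf IG_k)(\sigma_k^*)^{-1}=[k+1]G_{k+1}$. Hence $\mathbf SG_k=q\,\mathbf IG_k+q^{-k}[k+1]G_{k+1}$. Now use $\mathbf S(\Phi\circ G_k)=\tau(\Phi\circ\mathbf SG_k)\tau^*$, and note that $\tau$ commutes with $G_k$.

(e) Apply $\nabla^h$ first. By Fact 3, each subsequent $\mathbf S$ gains a factor $t^2=q$ in passing $\epsilon$.

(f) It suffices to show that $\mathbf U_c^2\Phi$ commutes with $g=g_{k+1}$ when $\Phi$ has rank $k$. This is clear for $\mathbf I^2\Phi$. The two mixed terms sum to an expression $P+gPg$, which commutes with $g$ by the quadratic relation. Finally, $\mathbf S^2\Phi=w(\mathbf T^2\Phi)w^*$ with $w=\sigma_{k+1}g_{k+1}\cdots g_2$, and $gw=wg_1$. ∎

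## 4. The first operation

For $\Phi$ of rank $k$, the Pieri rule shows that $\pi_k\Phi\pi_k$ is a scalar on the image of $e_\nu e_{\nu+S}\pi_k$. Call this scalar $\langle\Phi\rangle(\nu,S)$. We use the identity
$$\sum_{(r_1,\dots,r_k)}\prod_{a<b}\zeta(r_a,r_b)=[k]!,$$
where the sum is over orderings of $S$ [M, III (1.4)]. It implies $\sum_{K\subseteq S,\,|K|=l}\zeta(K,S\setminus K)=\binom kl_q$.

**Lemma 6.** If $\Psi$ has rank $l$, then
$$\langle\Phi\circ\Psi\rangle(\nu,S)=\binom{|S|}l_q^{-1}\sum_{K\subseteq S,\ |K|=l}\zeta(K,S\setminus K)\,\langle\Phi\rangle(\nu+K,S\setminus K)\,\langle\Psi\rangle(\nu,K).$$

*Proof.* Suppose that boxes $i,i+1$ are added in rows $r,s$. By Fact 2, the projection $(t-g_i)/(t+t^{-1})$ has diagonal entry $\zeta(r,s)/[2]$.

Compare tableaux that differ by an adjacent exchange. It follows that the unit sign vector for the strip $(\nu+S)/\nu$ has squared coordinate $\prod_{a<b}\zeta(r_a,r_b)/[|S|]!$ at the tableau adding rows in the order $r_1,r_2,\dots$. Nonstandard orders have weight zero.

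The component with intermediate shape $\nu+K$ therefore has squared norm $\zeta(K,S\setminus K)/\binom{|S|}l_q$. This component is a sign vector in each of the two groups of external factors, which proves the formula. ∎

**Lemma 7.** For a function $F$ and scalars $v,w$, define
$$\Phi_k^{v,w}=\sum_{h=0}^k\binom kh_qq^{\binom h2}v^h\,\nabla^h\mathbf U_{wq^{k-1}}^{\,k-h}F.$$
Then
$$\langle\Phi_k^{v,w}\rangle(\nu,S)=\sum_{R\subseteq S}q^{\binom{|R|}2}\zeta(R,S\setminus R)\prod_{r\in R}\Big(\frac v{x_r}+w\Big)\prod_{r\in S\setminus R}\Big(\xi-\frac v{x_r}\Big)F(\nu+R).\tag{3}$$
In particular, $\pi_m\Phi_m^{v,w}\pi_m=\Lambda(\xi+v\partial+wT)F\otimes\pi_m$.

*Proof.* Let $\Phi$ have rank $k-1$. Lemma 6 and the identity $Y_1^{-1}\sigma_{k-1}^{-1}=\sigma_{k-1}^*Y_k^{-1}$ show that $\langle(\xi\mathbf I+q^{k-1}(v\nabla+w\mathbf T))\Phi\rangle(\nu,S)$ equals
$$\frac1{[k]}\sum_{r\in S}\Big\{q^{k-1}\zeta(r,S\setminus r)\Big(\frac v{x_r}+w\Big)\langle\Phi\rangle(\nu+\{r\},S\setminus r)+\zeta(S\setminus r,r)\Big(\xi-\frac v{x_r}\Big)\langle\Phi\rangle(\nu,S\setminus r)\Big\}.$$
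The right side of (3) satisfies this recursion. Indeed, a term with $|R|=p$ is reproduced with multiplier $(q^{k-p}[p]+[k-p])/[k]=1$. So the right side of (3) is
$$\Big\langle\prod_{n=0}^{k-1}\big(\xi\mathbf I+q^n(v\nabla+w\mathbf T)\big)F\Big\rangle.$$

The recursion also shows that $\mathbf I,\mathbf T,\nabla$ act on the functions $\langle\Phi\rangle$. In this action $\mathbf I$ is central, $\mathbf T\nabla=q\nabla\mathbf T$, and $\mathbf S=q^{-l}\mathbf T$ in rank $l$. By the $q$-binomial theorem, the product above is
$$\sum_h\binom kh_qq^{\binom h2}v^h\nabla^h\prod_{n=h}^{k-1}(\xi\mathbf I+wq^n\mathbf T).$$
Applied to $F$, this gives $\langle\Phi_k^{v,w}\rangle$. ∎

**Proposition 8.** Let $a_k=\prod_{i=0}^{k-1}\big(q^iA+[i](1+Cq^i)\big)$. Then
$$\Lambda(X)F\otimes\pi_m=\sum_{k=0}^m\binom mk_qa_k\;\pi_m\big(\Phi_{m-k}^{1,\,q^kC}\circ G_k\big)\pi_m .$$

*Proof.* Expand the right side by Lemmas 6 and 7, and compare the coefficient of $F(\nu+S)$ with (2). Relabel $S$ as $\{1,\dots,n\}$. The required identity is
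$$\sum_{K\sqcup R=S}a_{|K|}\,q^{\binom{|R|}2}\zeta(K,R)\prod_{r\in R}y_r\big(x_r^{-1}+q^{|K|}C\big)=q^{\binom n2}\prod_{r\in S}\big(y_r(x_r^{-1}+C)+A\big).$$
We prove it for indeterminates $x_r$, by induction on $n$.

The left side is symmetric and has at most simple poles on the diagonals $x_r=x_s$. It is therefore a Laurent polynomial. On both sides, the exponents of $x_1$ lie in $\{-1,0,1\}$.

On either side, the coefficients of $x_1^{-1}$ and $x_1$ are $q^{n-1}/(1-q)$ and $-Cq^{n-1}/(1-q)$ times the same side in $n-1$ variables. By induction and symmetry, the difference of the two sides is constant.

Now set $x_r=q^{r-1}$. Since $y_1=0$ and $\zeta(r,r+1)=0$, only $K=S$ contributes. Both sides equal $a_n$. ∎

From now on put $c=Cq^{m-1}$ and $\mathbf U=\mathbf U_c$. Apply $\nabla^h\mathbf U_{c/q}^i$ to Proposition 8 and use Lemma 5(a)–(e). This gives a finite expansion
$$\nabla^h\mathbf U^i\Lambda(X)F=\sum p\;W^*\big(\nabla^{h'}\mathbf U^{i'}F\circ G_k\big)W,\qquad h'+i'+k=h+i+m.\tag{4}$$
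In each term $p\in\mathbb R_{\ge0}[A,C]$. The real matrix $W$ inserts $\epsilon$ among the external factors and then applies an element of their Hecke algebra.

## 5. The second operation

Let $0\le n\le\infty$. Call $F$ **$n$-positive** if $e_\kappa(\nabla^hF)_j$ is positive whenever $\kappa\vdash j+h$ and $\kappa_1\le n$.

**Proposition 9.** If $F=[f_1,\dots,f_m]$ is $(n+1)$-positive, then $F^+=[f_1,\dots,f_m,1]$ is $n$-positive.

*Proof.* Put $P=\Lambda(\partial)F$. Lemma 7 gives $P\otimes\pi_m=q^{\binom m2}\pi_m(\nabla^mF)\pi_m$. Appending $\epsilon$ adds a full column to the shape, so $P$ is $n$-positive.

Subtract consecutive evaluation columns in the determinant for $F^+$, and use $f(b_{j+1})-f(b_j)=zq^j\partial f(b_j)$. The powers of $z$ cancel. Up to a positive real constant, $F^+$ equals
$$Q(\nu)=\sum_{\nu'}\frac{s_{\nu'}(q^m,\dots,q)}{s_\nu(q^m,\dots,q,1)}\,P(\nu'),\qquad\nu_{r+1}\le\nu'_r\le\nu_r.\tag{5}$$

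Put $P_{j,h}=Y_1\cdots Y_h(\nabla^hP)_j$. Since $Y_2\cdots Y_{h+1}=\sigma_h^*Y_1\cdots Y_h\sigma_h$, the definition of $\nabla$ becomes
$$P_{j+1,h}=P_{j,h+1}+\sigma_h^*(P_{j,h}\otimes1)\sigma_h.\tag{6}$$
The real positive definite matrix $z^{-h}Y_1\cdots Y_h$ is a ratio of central elements of $H_{j+h}$ and $H_j$, so it commutes with $(\nabla^hP)_j$. Thus $n$-positivity can be tested on $z^{-h}P_{j,h}$.

Let $\mathbb V'=\mathbb V\oplus\mathbb Rv_{m+1}$, with Hecke algebras $H'_l$. Define $\widehat P_{j,h}$ on $\mathbb V'^{\otimes(j+h)}$ as follows.

- It is zero on basis tensors having $v_{m+1}$ among the last $h$ factors.
- If $v_{m+1}$ occupies exactly the positions $S\subseteq\{1,\dots,j\}$, it acts as $P_{j-|S|,h}$ on the other factors.

These operators also satisfy (6). The part of $\widehat P_{j+1,h}$ with $j+1\notin S$ is accounted for by (6) for $P$. The remaining part is accounted for by $\sigma_h^*(x\otimes v_{m+1})=v_{m+1}\otimes x$, valid for $x\in\mathbb V^{\otimes h}$.

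Let $\rho=\operatorname{diag}(q^m,\dots,q,1)$. Define $\mathbb E:\operatorname{End}(\mathbb V'^{\otimes l})\to H_l'$ by
$$\operatorname{Tr}(\rho^{\otimes l}\,\mathbb E(O)\,a)=\operatorname{Tr}(\rho^{\otimes l}Oa)\qquad(a\in H_l').$$
Since $\rho^{\otimes l}$ is positive definite and commutes with $H'_l$, this is an $H'_l$-bimodule map preserving positive semidefiniteness.

We also have $\mathbb E(O\otimes1)=\mathbb E(O)\otimes1$. Indeed, $H'_{l+1}=H'_l+H'_lg_lH'_l$, and the partial trace of $(1\otimes\rho)g$ over the second factor is a scalar. So the weighted partial trace maps $H'_{l+1}$ into $H'_l$.

The operator $\widehat P_{j,0}$ acts by $P(\nu')$ on the quantum $\mathfrak{gl}_m$-isotypic component $\nu'$. By the branching rule, $\mathbb E(\widehat P_{j,0})$ is level $j$ of the tower (5). The recursion (6) then gives $Q_{j,h}=\mathbb E(\widehat P_{j,h})$ for all $h$.

Finally, $e_\kappa Q_{j,h}=\mathbb E(e_\kappa\widehat P_{j,h}e_\kappa)$. The factors $v_{m+1}$ can be braided to the end by plain flips, so a block $\kappa'$ of $P_{j-|S|,h}$ contributes only if $\kappa'\subseteq\kappa$. Hence $z^{-h}e_\kappa Q_{j,h}$ is positive when $\kappa_1\le n$. ∎

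## 6. Proof of Theorem 3

The operation $\mathbf U$ commutes with $\nabla$ and preserves the property of being positive at all levels. By (4) with $i=0$, the operation $\Lambda(X)$ preserves $\infty$-positivity. Together with Proposition 9, this shows that
$$F=[X^{n_1}1,\dots,X^{n_m}1],\qquad n_i=\lambda_i+m-i,$$
is $\infty$-positive.

Let $F^\mu=[\phi_{\mu_1+m-1},\dots,\phi_{\mu_m}]$. By (1),
$$F=\sum_\mu c_\mu F^\mu,\qquad c_\mu=M_{\lambda,\mu}\prod_i\omega_{\mu_i+m-i}.$$
The value $F^\mu(\nu)$ is $z^{|\mu|}$ times a real constant. That constant vanishes unless $\mu\subseteq\nu$ and is positive for $\nu=\mu$. So $(\nabla^hF^\mu)_0$ is $z^{|\mu|-h}$ times a real matrix. It is zero for $h<|\mu|$ and a positive multiple of $e_\mu$ for $h=|\mu|$.

It is also zero for $h>|\mu|$, because it is polynomial in $z$. To see this, apply Lemma 5(c) with $z$ replaced by $wz$. All derivatives of $\prod_r(1-wx_r)$ are then polynomial in $z$ and $w$. Its coefficients in $w$ generate the symmetric polynomials in the $x_r$, so Lemma 5(b) extends polynomiality to $F^\mu$.

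Thus $(\nabla^hF)_0=\sum_{\mu\vdash h}p_\mu c_\mu e_\mu$ with real $p_\mu>0$. Every $c_\mu$ therefore has nonnegative coefficients. ∎

## 7. Proof of Theorem 1

We must remove the factor $\omega_0\cdots\omega_{m-1}$ from $c_\emptyset$. Let $\Theta_{N,C}f$ be the polynomial of degree at most $N$ with values
$$(\Theta_{N,C}f)(b_j)=\Big(\prod_{l=0}^{N-j-1}\frac{\xi+Cq^lT}{\xi+Cq^l}\,f\Big)(b_j),\qquad0\le j\le N.$$
Then $\Theta_{N,C}1=1$. Subtracting consecutive values and using $\partial T=qT\partial$ gives
$$(1+v\partial)\Theta_{N,C}f=\frac1{\xi+C}\,\Theta_{N-1,qC}(\xi+\xi v\partial+CT)f\quad\text{at }b_0,\dots,b_{N-1}.\tag{7}$$
For $F=[f_1,\dots,f_m]$, put
$$F^{(n)}=[\Theta_{n+m-1,C}f_1,\dots,\Theta_{n+m-1,C}f_m].$$
Also put
$$\Gamma=\prod_{l=0}^{m-1}\omega_l\xi^{-l},\qquad\Omega(\kappa)=\prod_{\square\in\kappa}\big(\xi+cq^{\mathrm{ct}(\square)}\big).$$
Let $\Omega_l=\sum_{\kappa\vdash l}\Omega(\kappa)e_\kappa$ act on the last $l$ tensor factors, and let $\mathcal I_n=e_{(n^m)}\mathbb V^{\otimes nm}$.

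On $\mathcal I_n$, if the first $j$ factors have shape $\nu$, then the remaining factors have the shape complementary to $\nu$ in $(n^m)$. This pair of shapes occurs with multiplicity one.

**Lemma 10.** If $j+h+i=nm$, then on $\mathcal I_n$,
$$(\nabla^h\mathbf U^iF)_j=\Gamma\,\xi^{-h}\,(\nabla^hF^{(n)})_j\,\Omega_{h+i}.$$

*Proof.* By Lemma 5(f) and multiplicity one, there is a function $\widetilde F$ on partitions $\nu\subseteq(n^m)$ such that $(\mathbf U^iF)_j=\widetilde F_j\Omega_i$ on $\mathcal I_n$ whenever $j+i=nm$. Extend it by zero.

For $\Phi$ of rank $l$, the definitions give
$$\xi Y_1\nabla\Phi=(\mathbf T\Phi)(\xi+cL_l)-\sigma_l^{-1}(\mathbf U\Phi)\sigma_l.$$
Moreover $\Omega_l(\xi+cL_l)=\Omega_{l+1}$, and $\Omega_{l+1}$ commutes with $\sigma_l$. Induction on $h$ now yields
$$(\nabla^h\mathbf U^iF)_j=\xi^{-h}(\nabla^h\widetilde F)_j\,\Omega_{h+i}\quad\text{on }\mathcal I_n.\tag{8}$$

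It remains to show that $\widetilde F=\Gamma F^{(n)}$ on partitions inside $(n^m)$. For indeterminates $w_1,\dots,w_n$, define
$$\mathcal A(F)=\Lambda(\xi+\xi w_n\partial+Cq^{n-1}T)\cdots\Lambda(\xi+\xi w_1\partial+CT)F\,(\emptyset).$$
Let $\mathcal A_0$ be the same functional with $\xi=1$ and $C=0$ in the operators. Iterating Lemmas 7 and 5(e) gives
$$\mathcal A(F)=\sum_{\mathbf h\in\{0,\dots,m\}^n}\ \prod_{s=1}^n\binom m{h_s}_qq^{\binom{h_s}2}(\xi w_s)^{h_s}\cdot\epsilon_{\mathbf h}^*\big(\nabla^{|\mathbf h|}\mathbf U^{nm-|\mathbf h|}F\big)_0\,\epsilon_{\mathbf h}.$$
Here $\epsilon_{\mathbf h}\in\mathcal I_n$ is built by $n$ insertions of $\epsilon$ and does not depend on $\xi,C,F$. Hence (8) implies $\mathcal A(F)=\Omega((n^m))\,\mathcal A_0(\widetilde F)$.

On the other hand, apply (7) $n$ times. The remaining map $\Theta_{m-1,q^nC}$ is triangular on the values at $b_0,\dots,b_{m-1}$, with diagonal entries $\xi^l\omega_n/\omega_{n+l}$ for $0\le l<m$. Thus
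$$\mathcal A_0(F^{(n)})=\mathcal A(F)\prod_{l=0}^{m-1}\frac{\xi^l}{\omega_{n+l}}=\frac{\mathcal A(F)}{\Gamma\,\Omega((n^m))}.$$
So $\mathcal A_0(\widetilde F)=\mathcal A_0(\Gamma F^{(n)})$.

By the dual Cauchy identity and $\partial\phi_k=[k]\phi_{k-1}$, the value $\mathcal A_0(F^\mu)$ is a nonzero multiple of the Schur polynomial $s_{\mu'}(w_1,\dots,w_n)$, where $\mu'$ is the conjugate partition. The functions $F^\mu$ are triangular with respect to containment. Therefore $\mathcal A_0$ determines a function on all $\nu\subseteq(n^m)$. ∎

**Lemma 11.** If $F^{(n+1)}$ is $(n+1)$-positive, then $(\Lambda(X)F)^{(n)}$ is $n$-positive.

*Proof.* Take (4) at a level $j$ with $j+h+i=nm$, and restrict it to $e_\nu\mathcal I_n$, where $\nu\vdash j$. Let $\kappa$ be the complement of $\nu$ in $(n^m)$. Each $W$ maps this space into $e_\nu\mathcal I_{n+1}$.

Expand $G_k$ over the shapes $\nu+S$. By Lemma 10, each resulting term is $\Gamma\,\Omega(\widetilde\kappa)$ times a positive operator, where $\widetilde\kappa$ is the complement of $\nu+S$ in $((n+1)^m)$.

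Since $S$ adds at most one box to each row, $\widetilde\kappa\supseteq\kappa$. So $\Omega(\widetilde\kappa)/\Omega(\kappa)$ is a polynomial with nonnegative coefficients. Divide by $\Gamma\,\Omega(\kappa)$ and apply Lemma 10 to the left side of (4).

This shows that $(\nabla^h(\Lambda(X)F)^{(n)})_j$ is positive on $\mathcal I_n$. Every irreducible representation of $H_{j+h}$ whose shape lies in $(n^m)$ occurs there, so the lemma follows. ∎

Now let $F=[X^{n_1}1,\dots,X^{n_m}1]$ as in Section 6. Lemma 11, Proposition 9 and $\Theta_{N,C}1=1$ show by induction on the two operations that $F^{(n)}$ is $n$-positive for every $n$. In particular,
$$F^{(0)}(\emptyset)=F(\emptyset)/\Gamma=\xi^{\binom m2}M_\lambda$$
has nonnegative coefficients. This proves Theorem 1 for $\delta=0$.

The other three cases follow from two symmetries. Reversing words and exchanging $D$ with $E$ gives
$$N_\lambda(\xi;\alpha,\beta,\gamma,\delta;q)=\xi^{|\lambda|}N_\lambda(\xi^{-1};\beta,\alpha,\delta,\gamma;q).$$
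Replacing $(D,E)$ by $(-qE,-qD)$ gives, for an integer $e$,
$$N_\lambda(\xi;\alpha,\beta,\gamma,\delta;q)=q^e\xi^{|\lambda|}N_\lambda(\xi^{-1};\gamma/q,\delta/q,\alpha/q,\beta/q;q^{-1}).$$
This completes the proof. ∎

## 8. Four nonzero rates

### Theorem 2 for $q=1$

Put $D'=(\beta D-\delta E)/(\beta+\delta)$ and $E'=(\alpha E-\gamma D)/(\alpha+\gamma)$. They satisfy the relations of the model with $\gamma=\delta=0$, whose parameters $A,B$ are replaced by $A'=1/(\alpha+\gamma)$ and $B'=1/(\beta+\delta)$. Moreover,
$$(\alpha\beta-\gamma\delta)(\xi D+E)=uD'+vE',\qquad u=(\xi\alpha+\gamma)(\beta+\delta),\quad v=(\beta+\xi\delta)(\alpha+\gamma).$$
By Section 2, the recurrence coefficients for $uD'+vE'$ are $u(k+B')+v(k+A')$ and $uvk(k-1+A'+B')$.

Hence $(\alpha\beta-\gamma\delta)^{|\lambda|-|\mu|}M_{\lambda,\mu}$ is an integer polynomial in $u,v,uB',vA'$. Its coefficients are nonnegative by Theorem 3. Each of these four quantities lies in $\mathbb Z_{\ge0}[\xi,\alpha,\beta,\gamma,\delta]$. ∎

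### Theorem 2 for $q=0$

The case $m=1$ is [CW1], so let $m\ge2$. Then $N_\lambda=(\alpha\beta)^{|\lambda|}M_\lambda$. The formula for $X$ in Section 2 did not use the right boundary relation, so it remains valid, now with $Tf=f(1)$.

Put $\theta=\delta/\beta$, $Q=(y-1)(y-B)-\theta y$ and $\psi(f)=\langle W|f(D)|V\rangle$. The right boundary relation reads
$$\psi((y-B)f)=\theta\,\psi((X-\xi y)f).$$
Taking $f$ divisible by $y-1$ shows that $\psi$ vanishes on multiples of $Q$. The same relation then shows that $\psi\circ X$ does too.

Let $I_k$ be the ideal generated by $Q(y-1)^{k-2}$. Since $XI_{k+1}\subseteq I_k$, the functionals $\psi\circ X^i$ with $i<m$ vanish on $I_m$. Comparing codimensions, $I_m$ is the span of the $P_k(X)1$ with $k\ge m$. Writing $\omega=\xi+C$, we obtain
$$X^{n_m}1\wedge\dots\wedge X^{n_1}1\equiv\omega^{m-1}\xi^{\binom{m-1}2}M_\lambda\;1\wedge y\wedge\dots\wedge y^{m-1}\pmod{I_m}.\tag{9}$$

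Put $u_{0,0}=1$, and $u_{i,j}=\omega(y-1)^iy^j$ otherwise. Call $u_{0,j_0}\wedge u_{1,j_1}\wedge\cdots$ *standard* if $j_0\le j_1\le\cdots$. We have three rules:

- $Xu_{0,j}$ is a combination of the $u_{0,l}$ with $l\le j+1$, with coefficients in $\mathbb Z_{\ge0}[\xi,A,C]$.
- $Xu_{i,j}=\xi u_{i,j+1}+u_{i-1,j+1}$ for $i\ge1$.
- For $l\le j$, we have $u_{i,j}=\sum_{l\le l'<j}u_{i+1,l'}$ plus a scalar multiple of $u_{i,l}$.

Take a standard wedge, and either apply $X$ to every factor or prepend the factor $1$. Work from left to right, reducing each factor by the preceding one with the third rule. The result is a combination of standard wedges with coefficients in $\mathbb Z_{\ge0}[\xi,A,C]$. So the left side of (9) is such a combination.

Modulo $I_m$, the first $m-2$ factors of a standard wedge are triangular in powers of $y-1$. Its last two factors reduce to $y^j\wedge(y-1)y^{j+k}$ modulo $Q$, for some $j,k\ge0$. Its coefficient of $1\wedge\dots\wedge y^{m-1}$ is therefore $\omega^{m-1}B^jr_k$ or $\omega^mB^jr_k$, where
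$$\sum_kr_kx^k=\frac{1-x}{(1-x)(1-Bx)-\theta x}=\frac1{1-Bx-\theta x/(1-x)}.$$
Each $r_k$ has nonnegative integer coefficients. Cancelling $\omega^{m-1}$ in (9) completes the proof. ∎

### Proof of Corollary 4

By continuity, assume $q\ne1$. Choose $z,d>0$ with $zd=\delta/\beta$ and $(1-z)(1+d)=(1-q)/\beta$. Let the superscript $0$ refer to the model with $\delta=0$ and $B=(1-z)/(1-q)>0$, and let $b_l$ be its nodes.

The two models differ in one Askey–Wilson parameter, which is $d\sqrt\xi$ in the given model and $0$ in the other. In the normalization of [CKK], the connection formula of [AW, §6] reads
$$P_n^0=\sum_k\binom nk_q\frac{p_kp_{k+1}\cdots p_{n-1}}{(Czd\,q^{2k};q)_{n-k}}P_k,\qquad p_l=d(\xi+Cq^l)\big(Azq^l+b_l(1+Czq^l)\big).$$
For $k<m$, the coefficient of $P_k$ is $p_0\cdots p_{n-1}/(Czd;q)_{n+m-1}$ times a polynomial in $q^n$ of degree less than $m$. The minors on the first $m$ columns are therefore multiples of Vandermonde determinants. The Cauchy–Binet formula gives
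$$M_\lambda=\sum_\nu M^0_{\lambda,\nu}\,s_\nu(1,q,\dots,q^{m-1})\prod_{\square\in\nu}\frac{p_{m-1+\mathrm{ct}(\square)}}{1-Czd\,q^{2m-2+\mathrm{ct}(\square)}}.$$
Multiply by $\omega_0\cdots\omega_{m-1}$. The factors $\xi+Cq^l$ combine to $\prod_i\omega_{\nu_i+m-i}$, so Theorem 3 applies to every summand. ∎
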